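\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sx}{\mathsf{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Eigenvalue gaps, traces, and dominated splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and Potrie proved that a locally constant cocycle over a subshift of finite type is dominated as soon as its Lyapunov exponents have a uniform gap.
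We give a short proof which uses neither algebraic groups nor proximality.
Apart from two standard properties of dominated splittings, it needs only calculus and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Kassel and Potrie, which was originally obtained from the theory of discrete subgroups of Lie groups.
The guiding example is that of a single invertible matrix: its conjugates accumulate on a normal matrix, and the singular values of a normal matrix are the moduli of its eigenvalues.
Both statements have easy counterparts for cocycles, and together these imply the theorem.

\subsection{Dominated splittings from Lyapunov exponents}

We prove the following statement; the terminology is recalled in Section~\ref{sec:prelim}.

\begin{thm}[Kassel--Potrie \cite{KP}] \label{thm:main}
Let $\sigma:X\to X$ be a transitive subshift of finite type, let $\Phi:X\to\GL(d,\RR)$ be locally constant, and let $1\leq i\leq d-1$.
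The following are equivalent:
\begin{enumerate}
  \item the cocycle $(\sigma,\Phi)$ has a dominated splitting of index~$i$;
  \item for some $c>0$, the Lyapunov exponents satisfy $\chi_i(\nu)-\chi_{i+1}(\nu)\geq c$ for all ergodic invariant probability measures~$\nu$;
  \item for some $c>0$, the same inequality holds for all those $\nu$ which are carried by a periodic orbit.
\end{enumerate}
\end{thm}

This contains Theorems 1.1 and~3.1 of \cite{KP}, where subshifts of finite type are mixing by convention.
As in \cite{KP}, nothing is assumed about the values of~$\Phi$.
The difficulty lies in the implication $(3)\Rightarrow(1)$.

The proof in \cite{KP} rests on Benoist's comparison between singular values and eigenvalues in semigroups with reductive Zariski closure \cite{Be}, which in turn rests on the theorem of Abels--Margulis--Soifer on proximal elements \cite{AMS}.
To apply it, one takes a Levi decomposition and compares the Zariski closures of several semigroups attached to the cocycle.
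None of this is needed below.
We keep from \cite{KP} the outer scheme, which goes back to \cite{GGKW}: replace the cocycle by a limit of conjugates, check the Bochi--Gourmelon criterion for the limit, and come back by openness of domination.
This criterion and openness (Facts \ref{fact:BG} and~\ref{fact:open}) hold for all continuous cocycles, and they are the only results quoted in our proof of $(3)\Rightarrow(1)$.

For $d=2$ the theorem goes back to Avila--Bochi--Yoccoz \cite{ABY}.
Versions for H\"older cocycles are due to Velozo \cite{Ve} (fiber-bunched, $d=2$), Park \cite{Pk} (fiber-bunched and typical), DeWitt--Gogolev \cite{DG} (nearly constant periodic data) and Backes \cite{Ba} (strongly bunched).
The last of these includes Theorem~\ref{thm:main}, with a much longer proof involving holonomies and measures on Grassmannian bundles.
Our argument is specific to locally constant cocycles.

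\subsection{Balanced families of matrices}

Let us describe the proof for a full shift, where the cocycle is a finite family of invertible matrices~$A_e$.
Call the family \emph{balanced} if
$$\sum_e\log(A_e^*A_e)=\sum_e\log(A_eA_e^*).$$
For a single matrix this is normality.
There are three steps.
\begin{itemize}
  \item By minimizing a proper function, one finds a balanced family in the closure of any conjugacy class (Lemma~\ref{lem:exist}).
  \item By concavity of the logarithm, the algebra generated by a balanced family is stable under $Z\mapsto Z^*$. Since $\tr(Z^*Z)>0$ for $Z\neq0$, the norm of an element of this algebra is controlled by finitely many traces, hence by spectral radii (Lemmas \ref{lem:adjoint} and~\ref{lem:trace}).
  \item The balance equation is linear in the logarithms, so it passes to the representation $\Lambda^{i-1}\otimes\Lambda^{i+1}$. There the previous step turns a gap in eigenvalues into a gap in singular values (Section~\ref{subsec:balanced}).
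\end{itemize}

The ideas behind these steps are classical.
Minimizing over a conjugacy class is the method of Kempf--Ness \cite{KN}.
The function we minimize is, up to a constant, the squared displacement function on the symmetric space, whose relation to complete reducibility was studied by Parreau \cite{Pa}.
The balance equation is a discrete form of the equation for Corlette's harmonic metrics \cite{Co}, which force semisimplicity and are compatible with tensor products (see also \cite{Si}).
It stands in here for the theorems of Mostow on self-adjoint groups \cite{Mo} and of Chevalley on tensor products of semisimple representations \cite{Ch}.
Recovering a matrix from finitely many traces is an argument of Burnside (see \cite{St}), and traces are used to compare norms with spectral radii in work of Bochi \cite{Bo} and Breuillard \cite{Br} on the joint spectral radius.
The contribution of this note is to combine these ideas into a direct proof of Theorem~\ref{thm:main}; no result from the papers cited in this paragraph is assumed.

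\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the facts we quote.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:groups} is a complement: it shows that the same lemmas also give the theorem of Kassel and Potrie on word hyperbolic groups.

\section{Preliminaries} \label{sec:prelim}

Let $U$ be a finite-dimensional Euclidean space.
For $g\in\End(U)$ we write $g^*$ for the adjoint, $\|g\|$ for the operator norm and $r(g)$ for the spectral radius.
For invertible~$g$, the vectors $\mu(g)=(\mu_j(g))_j$ and $\lambda(g)=(\lambda_j(g))_j$ list, in nonincreasing order, the logarithms of the singular values and of the moduli of the eigenvalues.
If $P$ is symmetric positive definite, $\log P$ is its unique symmetric logarithm.

\subsection{Cocycles and Lyapunov exponents}

Let $\sigma$ be a homeomorphism of a compact metric space~$X$ and let $\Phi:X\to\GL(d,\RR)$ be continuous.
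The iterates of the \emph{cocycle} $(\sigma,\Phi)$ are $\Phi^{(n)}(\sx)=\Phi(\sigma^{n-1}\sx)\cdots\Phi(\sx)$.
The \emph{Lyapunov exponents} of an ergodic invariant probability measure~$\nu$ are given by
\begin{equation} \label{eqn:Lyap}
(\chi_1(\nu),\dots,\chi_d(\nu))=\lim_{n\to+\infty}\frac1n\,\mu\big(\Phi^{(n)}(\sx)\big)\quad\text{for $\nu$-almost every }\sx
\end{equation}
(see \cite{Vi}).
If $\nu$ is carried by the orbit of a point $\sx=\sigma^n\sx$, this vector is $\frac1n\lambda(\Phi^{(n)}(\sx))$.

\subsection{Dominated splittings}

A \emph{dominated splitting of index~$i$} is a continuous invariant splitting $\RR^d=E^{cu}(\sx)\oplus E^{cs}(\sx)$, with $\dim E^{cu}=i$, such that for some $C,C'>0$ we have
$$\log\|\Phi^{(n)}(\sx)\xi\|-\log\|\Phi^{(n)}(\sx)\xi'\|\geq Cn-C'$$
for all $\sx\in X$, all $n\in\NN$, and all unit vectors $\xi\in E^{cu}(\sx)$ and $\xi'\in E^{cs}(\sx)$.
The definition in \cite{KP} is phrased in terms of $E^{cs}$ alone; both forms are characterized by the following criterion.

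\begin{fact}[{Bochi--Gourmelon \cite[Th.\,A]{BG}}] \label{fact:BG}
The cocycle $(\sigma,\Phi)$ has a dominated splitting of index~$i$ if and only if, for some $C,C'>0$,
$$(\mu_i-\mu_{i+1})\big(\Phi^{(n)}(\sx)\big)\geq Cn-C'\quad\text{for all }\sx\in X\text{ and }n\in\NN.$$
\end{fact}

\begin{fact}[{see \cite[App.\,B.1]{BDV}}] \label{fact:open}
The maps $\Phi$ for which $(\sigma,\Phi)$ has a dominated splitting of index~$i$ form an open subset of $C^0(X,\GL(d,\RR))$.
\end{fact}

\subsection{Subshifts and labelled graphs} \label{subsec:graphs}

Let $\cG$ be a finite directed graph with vertex set~$\cV$ and nonempty edge set~$\cE$, loops and multiple edges being allowed.
An edge $e$ goes from $e^-$ to~$e^+$.
We always assume that $\cG$ is \emph{strongly connected}: there is a directed path from any vertex to any other.
Let $X_{\cG}\subset\cE^{\ZZ}$ be the space of bi-infinite directed paths, with the shift~$\sigma$.

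A \emph{labelling} of~$\cG$ is a family $A=(A_e)\in\GL(U)^{\cE}$.
For a directed path $w=e_1\cdots e_n$, of length $|w|=n$, we set $A_w=A_{e_n}\cdots A_{e_1}$.
At each vertex we allow a path of length zero, with label $\mathrm{id}$.
If $ws$ denotes $w$ followed by~$s$, then $A_{ws}=A_sA_w$.
A labelling defines a cocycle over $X_{\cG}$ by $\Phi_A((e_k)_{k\in\ZZ})=A_{e_0}$.

Every cocycle as in Theorem~\ref{thm:main} has this form.
Indeed, $X$ is the set of sequences $(x_k)_{k\in\ZZ}$ allowed by an irreducible transition matrix, and $\Phi$ depends only on $x_{-m},\dots,x_m$ for some $m\geq0$.
Take as vertices the allowed words of length $2m+1$.
View each allowed word of length $2m+2$ as an edge from its prefix to its suffix, and label it by the value of $\Phi$ on its prefix.

The \emph{conjugates} of a labelling~$A$ are the labellings
$$(h\cdot A)_e=h_{e^+}\,A_e\,h_{e^-}^{-1},\qquad h=(h_v)\in\GL(U)^{\cV}.$$
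For a path $w$ from $v$ to~$u$ we have $(h\cdot A)_w=h_uA_wh_v^{-1}$.
Thus conjugation does not change $\lambda(A_w)$ when $w$ is closed, and it changes $\mu(A_w)$ by an amount bounded independently of~$w$.
By Fact~\ref{fact:BG}, it preserves the existence of a dominated splitting of index~$i$.

\subsection{Representations compatible with adjoints} \label{subsec:reps}

By a \emph{$*$-representation} we mean a smooth homomorphism $\tau:\GL(d,\RR)\to\GL(U)$ with $\tau(g^*)=\tau(g)^*$ for all~$g$.
The exterior powers $\Lambda^k$, for $0\leq k\leq d$, are $*$-representations, and so are their tensor products.
If $\tau$ is a $*$-representation, then so is the action $Z\mapsto\tau(g)Z$ on $\End(U)$, for the inner product $\tr(Z^*Z')$.

Let $\dot\tau$ be the differential of a $*$-representation~$\tau$ at the identity.
If $Y$ is symmetric, then $\tau(e^{tY})=e^{t\dot\tau(Y)}$ is symmetric for all~$t$, hence so is $\dot\tau(Y)$.
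Therefore
\begin{equation} \label{eqn:log-tau}
\log\tau(P)=\dot\tau(\log P)\quad\text{for all symmetric positive definite }P.
\end{equation}

We have $\log\|\Lambda^kg\|=(\mu_1+\dots+\mu_k)(g)$ and $\log r(\Lambda^kg)=(\lambda_1+\dots+\lambda_k)(g)$, and both $\|\cdot\|$ and $r$ are multiplicative under tensor products.
Hence, for $\tau_i:=\Lambda^{i-1}\otimes\Lambda^{i+1}$,
\begin{equation} \label{eqn:gaps}
e^{(\mu_i-\mu_{i+1})(g)}=\frac{\|\Lambda^ig\|^2}{\|\tau_i(g)\|}
\qquad\text{and}\qquad
e^{(\lambda_i-\lambda_{i+1})(g)}=\frac{r(\Lambda^ig)^2}{r(\tau_i(g))}.
\end{equation}

\section{From eigenvalue gaps to dominated splittings} \label{sec:proof}

In Theorem~\ref{thm:main}, the implication $(1)\Rightarrow(2)$ follows from Fact~\ref{fact:BG} and \eqref{eqn:Lyap}, and $(2)\Rightarrow(3)$ is trivial.
Repeating a closed path $w$ of positive length gives a periodic orbit with Lyapunov exponents $\lambda(A_w)/|w|$.
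By Section~\ref{subsec:graphs}, the implication $(3)\Rightarrow(1)$ thus reduces to the following.

\begin{thm} \label{thm:graph}
Let $A\in\GL(d,\RR)^{\cE}$ be a labelling of~$\cG$, let $1\leq i\leq d-1$, and let $c>0$.
If
\begin{equation} \label{eqn:hyp}
(\lambda_i-\lambda_{i+1})(A_w)\geq c\,|w|\quad\text{for every closed path }w,
\end{equation}
then $(\sigma,\Phi_A)$ has a dominated splitting of index~$i$.
\end{thm}

We prove it in Section~\ref{subsec:balanced} for the following class of labellings, and reduce to that class in Section~\ref{subsec:general}.

\begin{defi}
A labelling $B$ is \emph{balanced} if for every vertex~$v$,
\begin{equation} \label{eqn:balanced}
\sum_{e\,:\,e^-=v}\log(B_e^*B_e)=\sum_{e\,:\,e^+=v}\log(B_eB_e^*).
\end{equation}
\end{defi}

Since both sides of \eqref{eqn:balanced} are symmetric, it is equivalent to ask that
\begin{equation} \label{eqn:weak}
\sum_{e\in\cE}\tr\big(Y_{e^-}\log(B_e^*B_e)\big)=\sum_{e\in\cE}\tr\big(Y_{e^+}\log(B_eB_e^*)\big)
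\end{equation}
for every family $(Y_v)_{v\in\cV}$ of symmetric endomorphisms.
Applying the linear map $\dot\tau$ to \eqref{eqn:balanced} and using \eqref{eqn:log-tau}, we see that \emph{the image of a balanced labelling under a $*$-representation is balanced}.

\subsection{Two lemmas on balanced labellings}

A subspace which is invariant under a normal matrix is invariant under its adjoint.
The first lemma extends this.

\begin{lem} \label{lem:adjoint}
Let $B\in\GL(U)^{\cE}$ be balanced, and let $(W_v)_{v\in\cV}$ be subspaces of~$U$ with $B_eW_{e^-}\subset W_{e^+}$ for all~$e$.
Then $B_e^*\,W_{e^+}=W_{e^-}$ for all~$e$.
\end{lem}

\begin{proof}
The dimension of $W_v$ does not decrease along edges, so it is constant by strong connectivity.
Thus $B_e:W_{e^-}\to W_{e^+}$ is an isomorphism; let $J_e>0$ be the factor by which it multiplies Euclidean volume.
Let $\pi_v$ be the orthogonal projection onto~$W_v$.

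Fix $e$ and set $P=B_e^*B_e$.
By the singular value decomposition, $W_{e^-}$ has an orthonormal basis $(\xi_j)$ whose image under $B_e$ is orthogonal, so that $J_e=\prod_j\|B_e\xi_j\|$.
Writing $\xi_j$ in an orthonormal eigenbasis of~$P$ and using the concavity of the logarithm, we get
\begin{equation} \label{eqn:Jensen}
\tr\big(\pi_{e^-}\log(B_e^*B_e)\big)=\sum_j\langle(\log P)\xi_j,\xi_j\rangle\leq\sum_j\log\langle P\xi_j,\xi_j\rangle=2\log J_e.
\end{equation}
By strict concavity, equality forces each $\xi_j$ to be an eigenvector of~$P$, and then $PW_{e^-}=W_{e^-}$.
The same inequality for $B_e^{-1}:W_{e^+}\to W_{e^-}$ reads, after a change of sign,
\begin{equation} \label{eqn:Jensen-inv}
2\log J_e\leq\tr\big(\pi_{e^+}\log(B_eB_e^*)\big).
\end{equation}
By \eqref{eqn:weak} with $Y_v=\pi_v$, the left-hand side of \eqref{eqn:Jensen} and the right-hand side of \eqref{eqn:Jensen-inv} have the same sum over~$e$.
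So equality holds in \eqref{eqn:Jensen} for every~$e$, and $B_e^*W_{e^+}=B_e^*B_eW_{e^-}=W_{e^-}$.
\end{proof}

The second lemma extends the equality $\|g\|=r(g)$ for normal~$g$.

\begin{lem} \label{lem:trace}
Let $B\in\GL(d,\RR)^{\cE}$ be balanced and let $\tau:\GL(d,\RR)\to\GL(U)$ be a $*$-representation.
There are a finite set $S$ of paths and a constant $C>0$ such that every path $w$ can be completed to a closed path $ws$, with $s\in S$, satisfying
$$\|\tau(B_w)\|\leq C\,r\big(\tau(B_{ws})\big).$$
\end{lem}

\begin{proof}
Write $T_w=\tau(B_w)$.
For vertices $u,v$, let $M_{u,v}\subset\End(U)$ be the linear span of the $T_w$, where $w$ ranges over the paths from $u$ to~$v$.
Choose a finite set $S_{u,v}$ of such paths for which the $T_s$, $s\in S_{u,v}$, span $M_{u,v}$.

Fix $u$.
The left multiplications by the $T_e$ form a balanced labelling with values in $\GL(\End(U))$, and $T_eM_{u,e^-}\subset M_{u,e^+}$.
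By Lemma~\ref{lem:adjoint} we have $T_e^*M_{u,e^+}=M_{u,e^-}$ for all~$e$.
Since $\mathrm{id}\in M_{u,u}$, it follows that for any path $w=e_1\cdots e_n$ from $v$ to~$u$,
$$T_w^*=T_{e_1}^*\cdots T_{e_n}^*\,\mathrm{id}\in M_{u,v}.$$
By linearity, for any $Z\in M_{v,u}$ the adjoint $Z^*$ is a linear combination of the $T_s$, $s\in S_{u,v}$.
So if $\tr(T_sZ)=0$ for all $s\in S_{u,v}$, then $\tr(Z^*Z)=0$ and $Z=0$.
In other words,
$$Z\longmapsto\max_{s\in S_{u,v}}|\tr(T_sZ)|$$
is a norm on the finite-dimensional space $M_{v,u}$.
It is therefore equivalent to the operator norm: there is $C_{u,v}>0$ such that for any path $w$ from $v$ to~$u$,
$$\|T_w\|\leq C_{u,v}\max_{s\in S_{u,v}}|\tr(T_{ws})|\leq C_{u,v}\,(\dim U)\max_{s\in S_{u,v}}r(T_{ws}).$$
We take $S=\bigcup_{u,v}S_{u,v}$ and $C=(\dim U)\max_{u,v}C_{u,v}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph} in the balanced case} \label{subsec:balanced}

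Let $B$ be a balanced labelling satisfying \eqref{eqn:hyp}.
Let $S$ and $C$ be given by Lemma~\ref{lem:trace} for $\tau_i=\Lambda^{i-1}\otimes\Lambda^{i+1}$, and let $K=\max_{s\in S}\|\Lambda^iB_s\|$.
For any path~$w$, with $s\in S$ as in the lemma, \eqref{eqn:gaps} and \eqref{eqn:hyp} give
$$\|\tau_i(B_w)\|\leq C\,r\big(\tau_i(B_{ws})\big)\leq Ce^{-c|w|}\,r(\Lambda^iB_{ws})^2\leq CK^2e^{-c|w|}\,\|\Lambda^iB_w\|^2.$$
By \eqref{eqn:gaps} again, this says that
$$(\mu_i-\mu_{i+1})(B_w)\geq c\,|w|-\log(CK^2).$$
By Fact~\ref{fact:BG}, the cocycle $(\sigma,\Phi_B)$ has a dominated splitting of index~$i$. \qed

\subsection{Proof of Theorem~\ref{thm:graph} for arbitrary labellings} \label{subsec:general}

\begin{lem} \label{lem:exist}
For any $A\in\GL(d,\RR)^{\cE}$, some sequence of conjugates of~$A$ converges in $\GL(d,\RR)^{\cE}$ to a balanced labelling.
\end{lem}

\begin{proof}
Consider the smooth function
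$$q(g)=\tr\big((\log(g^*g))^2\big)=4\sum_j\mu_j(g)^2$$
on $\GL(d,\RR)$.
Its sublevel sets are compact, because a bound on $q(g)$ bounds both $\|g\|$ and $\|g^{-1}\|$.
Hence $Q(B)=\sum_eq(B_e)$ attains a minimum on the closure in $\GL(d,\RR)^{\cE}$ of the set of conjugates of~$A$.
Let $B$ be a minimizer; we show that it is balanced.

For a smooth curve $P(t)$ of symmetric positive definite matrices and $\phi(x)=(\log x)^2$, we have $\frac{d}{dt}\tr\phi(P)=\tr(\phi'(P)P')$.
(This holds for polynomials by cyclicity of the trace, and then for $\phi$ by expanding it in a power series centered at a number larger than $\|P\|$.)
Take $P(t)=e^{tY}Pe^{tY}$, where $P=g^*g$ and $Y$ is symmetric.
We find
$$\frac{d}{dt}\Big|_{t=0}q(ge^{tY})=\tr\big(2P^{-1}(\log P)(YP+PY)\big)=4\tr\big(Y\log(g^*g)\big).$$
Since $q(e^{tY}g)=q(g^*e^{tY})$, the derivative of $q(e^{tY}g)$ at $t=0$ is $4\tr(Y\log(gg^*))$.

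Now let $(Y_v)_{v\in\cV}$ be symmetric matrices and let $h(t)=(e^{tY_v})_{v\in\cV}$.
The closure of the set of conjugates of~$A$ is invariant under conjugation, so $Q(h(t)\cdot B)$ is minimal at $t=0$.
Therefore
$$0=\frac{d}{dt}\Big|_{t=0}Q(h(t)\cdot B)=4\sum_{e\in\cE}\Big(\tr\big(Y_{e^+}\log(B_eB_e^*)\big)-\tr\big(Y_{e^-}\log(B_e^*B_e)\big)\Big),$$
which is \eqref{eqn:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $B$ be a balanced limit of conjugates of~$A$.
Since $\lambda$ is continuous, $\lambda(B_w)=\lambda(A_w)$ for every closed path~$w$, so $B$ satisfies \eqref{eqn:hyp}.
By Section~\ref{subsec:balanced}, the cocycle $(\sigma,\Phi_B)$ has a dominated splitting of index~$i$.
By Fact~\ref{fact:open} the same is true for some conjugate of~$A$, hence for~$A$.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\begin{remark}
Theorem~\ref{thm:main} extends at once to transitive sofic subshifts, that is, to subshifts which are factors of some $X_{\cG}$.
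Indeed, local constancy and condition~(3) lift to $X_{\cG}$, and the inequality of Fact~\ref{fact:BG} descends to the factor.
\end{remark}

\section{Eigenvalue gaps for word hyperbolic groups} \label{sec:groups}

The proof above did not need Benoist's estimate \cite{Be}.
For balanced labellings, that estimate is in fact a consequence of Lemma~\ref{lem:trace}.

\begin{cor} \label{cor:Benoist}
Let $B\in\GL(d,\RR)^{\cE}$ be balanced.
There are a finite set $S$ of paths and $M>0$ such that every path $w$ can be completed to a closed path $ws$, with $s\in S$, satisfying $\|\mu(B_w)-\lambda(B_{ws})\|\leq M$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:trace} to $\Lambda^1\otimes\dots\otimes\Lambda^d$.
The $d$ numbers
$$\delta_k=\log\|\Lambda^kB_w\|-\log r(\Lambda^kB_{ws})=\sum_{j\leq k}\big(\mu_j(B_w)-\lambda_j(B_{ws})\big)$$
have sum at most $\log C$, and $\delta_k\geq-\log\|\Lambda^kB_s\|$ for each~$k$.
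Hence they are bounded independently of~$w$.
\end{proof}

Let $\Gamma$ be a word hyperbolic group with a finite symmetric generating set~$F$, word length $|\gamma|$, and stable length $|\gamma|_\infty=\lim_n|\gamma^n|/n$.
Fix $1\leq i\leq d-1$.
A representation $\rho:\Gamma\to\GL(d,\RR)$ has a \emph{uniform $i$-gap in singular values}, respectively \emph{in eigenvalues}, if for some $c,c'>0$ and all $\gamma\in\Gamma$,
$$(\mu_i-\mu_{i+1})(\rho(\gamma))\geq c|\gamma|-c',\quad\text{respectively}\quad(\lambda_i-\lambda_{i+1})(\rho(\gamma))\geq c|\gamma|_\infty-c'.$$
Both conditions are invariant under conjugating~$\rho$.
We quote two more results.

\begin{fact}[{\cite[Prop.\,2.2.1]{DGLM} and \cite[Ch.\,10, Prop.\,6.4]{CDP}}] \label{fact:U}
There are a finite set $S'\subset\Gamma$ and $a,a'>0$ with $\max_{s'\in S'}|s'\gamma|_\infty\geq a|\gamma|-a'$ for all $\gamma\in\Gamma$.
\end{fact}

\begin{fact}[\cite{KLP,BPS}] \label{fact:open-rep}
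The representations with a uniform $i$-gap in singular values form an open subset of $\Hom(\Gamma,\GL(d,\RR))$.
\end{fact}

\begin{prop}[{Kassel--Potrie \cite[Prop.\,1.2]{KP}}]
For a representation of a word hyperbolic group, the two uniform $i$-gap conditions are equivalent.
\end{prop}

We follow the argument of \cite[\S\,4.2]{KP}, credited there to Tsouvalas, with Lemma~\ref{lem:exist} and Corollary~\ref{cor:Benoist} in place of the Levi decomposition and of \cite{AMS,Be}.
Another proof, through a strengthening of \cite{AMS}, is provided by \cite{KP2}.

\begin{proof}
A gap in singular values gives a gap in eigenvalues because $\lambda(g)=\lim_n\mu(g^n)/n$.
Conversely, suppose that $\rho$ has a uniform $i$-gap in eigenvalues, with constants $c,c'$.
View $(\rho(f))_{f\in F}$ as a labelling of the graph with one vertex and edge set~$F$.
A limit of conjugates of~$\rho$ is a representation with the same eigenvalues.
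By Lemma~\ref{lem:exist} and Fact~\ref{fact:open-rep}, we may thus assume that the labelling is balanced.

We drop $\rho$ from the notation and write $O(1)$ for quantities bounded independently of~$\gamma$.
The standard inequalities $\|\lambda(g)\|\leq\|\mu(g)\|$ and $\|\mu(gg')\|\leq\|\mu(g)\|+\|\mu(g')\|$, applied to powers of~$\gamma$, give $\|\lambda(\gamma)\|\leq K|\gamma|_\infty$ for some constant $K>0$.
Given $\gamma$, choose $s\in\Gamma$ by Corollary~\ref{cor:Benoist} so that $\|\mu(\gamma)-\lambda(s\gamma)\|\leq M$, and choose $s'\in S'$ by Fact~\ref{fact:U}.
Then
$$(\mu_i-\mu_{i+1})(\gamma)\geq c\,|s\gamma|_\infty-O(1)\geq\frac cK\,\|\lambda(s\gamma)\|-O(1)\geq\frac cK\,\|\mu(\gamma)\|-O(1)$$
and
$$2\|\mu(\gamma)\|\geq2\|\lambda(s'\gamma)\|-O(1)\geq(\lambda_i-\lambda_{i+1})(s'\gamma)-O(1)\geq ca\,|\gamma|-O(1).$$
Together these give a uniform $i$-gap in singular values.
\end{proof}

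\end{document}
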